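\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{A direct proof of the converse of Pansu's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent\textsc{Abstract.}
De Philippis, Marchese, Merlo, Pinamonti and Rindler proved that a Radon measure on a Carnot group is absolutely continuous if every Lipschitz map is Pansu differentiable almost everywhere with respect to it. We give a short, self-contained proof, in which a non-differentiable function is built from convolutions of indicator functions of finite unions of balls. It uses no Alberti representations, currents, blow-ups or hypoelliptic theory, and no form of the Euclidean theorem, which it contains as a special case.

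\medskip
\noindent\textsc{Keywords:} Carnot groups, Pansu differentiability, singular measures, Lipschitz functions, almost orthogonality.

\medskip
\noindent\textsc{MSC (2020):} 26B05, 26A27, 28A75, 53C17, 43A80.
\par}

\section{Introduction}

By Rademacher's theorem, a Lipschitz function on $\R^n$ is differentiable almost everywhere with respect to any absolutely continuous measure. No other measure has this property. On the line this goes back to Zahorski \cite{Zah}. In the plane it follows from the work of Alberti, Cs\"ornyei and Preiss \cite{ACP} and of Alberti and Marchese \cite{AM}. In general it was proved by De Philippis and Rindler \cite{DPR}, who combined \cite{AM} with their structure theorem for measures satisfying a linear PDE.

Pansu \cite{Pansu} extended Rademacher's theorem to Carnot groups, and Cheeger \cite{Cheeger} to doubling metric measure spaces with a Poincar\'e inequality. The converse of Pansu's theorem is due to De Philippis, Marchese, Merlo, Pinamonti and Rindler \cite[Theorem 1.1]{DMMPR}. The purpose of this paper is to give it a simple proof. The terminology is recalled in Section \ref{s:prelim}.

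\begin{theorem}\label{t:main}
Let $\mu$ be a Radon measure on a Carnot group $\GG$, and fix a homogeneous group $\HH$. Suppose that each Lipschitz map from $\GG$ to $\HH$ is Pansu differentiable at $\mu$-almost every point. Then $\mu$ is absolutely continuous with respect to the Haar measure of $\GG$.
\end{theorem}

We use the hypothesis only for real-valued functions, and only along a basis $X_1,\dots,X_m$ of the horizontal left-invariant vector fields. Thus we prove the following statement, which implies Theorem \ref{t:main}.

\begin{theorem}\label{t:partial}
Let $\mu$ be a Radon measure on a Carnot group $\GG$. Suppose that, for each Lipschitz function $f:\GG\to\R$, the derivatives $X_1f,\dots,X_mf$ exist $\mu$-almost everywhere. Then $\mu$ is absolutely continuous with respect to the Haar measure of $\GG$.
\end{theorem}

The proof in \cite{DMMPR} has three stages. Bate's theory \cite{Bate} decomposes $\mu$ into curve fragments in independent directions. The fragments are then completed to horizontal normal currents, by means of a decomposability bundle and Smirnov's theorem. Finally, a blow-up argument modelled on \cite{DPR} gives absolute continuity, through weak-type estimates for the fundamental solution of a sub-Laplacian. De Philippis, Gervani, Massaccesi and Vittone \cite{DGMV} have since extended the third stage to general left-invariant operators, again by blow-up. In Euclidean space there are now other proofs of the structure theorem \cite{AA,GR}, and a proof by maximal singular integrals of its consequence for top-dimensional metric currents \cite{Nuclear}. See also \cite{Gaspar} for Lipschitz maps that collapse a compact null set, obtained by convex analysis.

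Our argument uses none of these stages. It consists of two propositions about the quantity
\begin{equation}\label{e:L}
Lf(x):=\sup_{y\neq x}\frac{|f(y)-f(x)|}{d(x,y)}.
\end{equation}
Proposition \ref{p:fields} shows that, if $\mu$ lives on a compact null set, there are smooth horizontal vector fields $F$ which are uniformly small, have divergence close to $1$ on that set, and have $LF$ bounded in $L^2(\mu)$. Proposition \ref{p:weak} shows that, if Lipschitz functions are differentiable $\mu$-almost everywhere, the derivatives of such fields tend weakly to zero. These conclusions are incompatible.

The key point is to ask for a bound on $LF$ in $L^2(\mu)$ instead of a bound on the Lipschitz constant, because the former comes from a \emph{linear} construction. We cover the null set by balls of total volume about $\eps$, on each of which $\mu$ has average density at most about $1/\eps$. We then solve $\dv F\approx h$, where $h$ is the indicator function of the union of the enlarged balls. The integral of $|\nabla F|^2$ with respect to Haar measure is of order $\eps$. Since $h$ is constant near each ball, $\nabla F$ hardly oscillates there, so passing from Haar measure to $\mu$ costs only the factor $1/\eps$.

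Several ingredients are borrowed. The covering is a Calder\'on--Zygmund stopping time. Lemma \ref{l:div} is a compactly supported version of a device from \cite[Chapter 1]{FS}, and Lemma \ref{l:L2} is the almost orthogonality argument of Knapp and Stein \cite{KS}. The estimate \eqref{e:pointwise} is a variant of Cotlar's inequality. The link between differentiability and weak continuity of the gradient appears in \cite{Cheeger,Schioppa,ABM}, and summing functions at widely separated scales is the usual way to destroy differentiability, see \cite{Zah,ACP,Bate,AM}. Trapping a function between two Lipschitz functions comes from Mal\'y's proof of Stepanov's theorem \cite{Maly}. In $\R^n$, small Lipschitz fields with prescribed divergence on most of a singular measure were obtained by De Masi and Marchese \cite{DM}. What we believe to be new is the direct construction in Proposition \ref{p:fields}, and the observation that its $L^2(\mu)$ bound suffices. Apart from basic measure theory and the basic properties of Carnot groups, we quote only the four textbook results stated in Section \ref{s:tools}.

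\section*{List of notations}

\begin{tabular}{ll}
$d$, $B(x,r)$ & Carnot--Carath\'eodory distance and its open balls\\
$\lambda B$ & ball with the centre of $B$ and $\lambda$ times its radius\\
$|A|$, $\|u\|_p$ & Haar measure of a set, $L^p$ norm for the Haar measure\\
$\delta_\lambda$, $Q$ & dilations, homogeneous dimension\\
$\nabla$, $\dv$ & horizontal gradient and divergence\\
$\phi_k,\psi_k,\eta_k$ & kernels rescaled to size $2^{-k}$, see \eqref{e:conv}\\
$Lf$, $Mu$ & the quantity \eqref{e:L}, the Hardy--Littlewood maximal function
\end{tabular}

\section{Notation and preliminaries}\label{s:prelim}

\subsection{Carnot groups}

The facts in this subsection can be found in \cite{BLU,FS}. A Carnot group $\GG$ is a simply connected nilpotent Lie group whose Lie algebra is stratified, and hence generated by its first layer. We identify $\GG$ with $\R^n$ by exponential coordinates. We fix an orthonormal basis $e_1,\dots,e_m$ of the first layer and set
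\[
X_if(x):=\lim_{t\to0}\frac{f(x\cdot te_i)-f(x)}{t}
\]
whenever the limit exists. We write $\nabla f:=(X_1f,\dots,X_mf)$, and $\dv F:=\sum_iX_iF^i$ for $F=(F^1,\dots,F^m)$. Vectors and matrices carry the Euclidean norm.

The Carnot--Carath\'eodory distance $d$ is left-invariant, $1$-homogeneous under the dilations $\delta_\lambda$, and geodesic. It induces the Euclidean topology, and its closed balls are compact. For $v$ in the first layer we have $d(x,x\cdot v)=|v|$. Hence $|\nabla f|\le Lf$ for smooth real-valued $f$. Integrating along a geodesic gives, for smooth scalar or vector-valued $u$,
\begin{equation}\label{e:mvt}
|u(y)-u(x)|\le r\sup_{B(x,r)}|\nabla u|\qquad\text{if } d(x,y)\le r .
\end{equation}
If $f$ is continuous, then $Lf$ is lower semicontinuous, and therefore Borel.

The Haar measure is a multiple of the Lebesgue measure, which we normalise so that $|B(x,r)|=r^Q$. It is invariant under inversion and under left and right translations. In particular, the formal adjoint of a left-invariant vector field $Y$ is $-Y$.

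For a test function $\eta$ and an integer $k\ge0$ we set
\begin{equation}\label{e:conv}
\begin{gathered}
h*\eta(x):=\int h(xy^{-1})\eta(y)\,dy=\int h(y)\eta(y^{-1}x)\,dy,\\
\eta_k(x):=2^{kQ}\eta(\delta_{2^k}x).
\end{gathered}
\end{equation}
The subscript has this meaning only on the kernels $\alpha,\beta,\eta,\phi,\psi$ and their derivatives. We have
\[
X_i(h*\eta_k)=2^k\,h*(X_i\eta)_k,\qquad \|h*\eta_k\|_p\le\|h\|_p\|\eta\|_1 .
\]
Moreover, if $\eta$ is supported in $B(0,1)$, then
\begin{equation}\label{e:local}
h*\eta_k(x)=\int\eta\qquad\text{whenever } h=1\text{ on }B(x,2^{-k}).
\end{equation}

\begin{definition}
A \emph{homogeneous group} $\HH$ is a simply connected nilpotent Lie group with dilations $\delta_\lambda$ whose smallest weight is $1$, as in \cite{FS}. It is endowed with a left-invariant homogeneous distance $d_\HH$. A map $f:\GG\to\HH$ is \emph{Pansu differentiable} at $x$ if there is a homomorphism $P:\GG\to\HH$, commuting with dilations, such that
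\[
d_\HH\big(f(x)^{-1}f(xy),P(y)\big)=o(d(0,y))\qquad\text{as }y\to0 .
\]
\end{definition}

\begin{remark}
All we need from $\HH$ is a non-zero vector of weight $1$, and Theorem \ref{t:main} cannot hold without one. Indeed, if all weights exceed $1$, a Lipschitz curve in $\HH$ is locally H\"older continuous in coordinates with an exponent larger than $1$. Every Lipschitz map $\GG\to\HH$ is then constant.
\end{remark}

\subsection{Classical tools}\label{s:tools}

For the first three statements see \cite[Chapters I and VII]{Stein}.
\begin{itemize}
\item \emph{Vitali's lemma.} Every finite family of balls has a disjoint subfamily $\{B_j\}$ such that the balls $3B_j$ cover the union of the family.
\item \emph{The maximal theorem.} The function $Mu(x):=\sup_{r>0}r^{-Q}\int_{B(x,r)}|u|$ satisfies $\|Mu\|_2\le C\|u\|_2$, with $C$ depending only on $Q$.
\item \emph{The Cotlar--Stein lemma.} If finitely many bounded operators $T_k$ on a Hilbert space satisfy $\|T_j^*T_k\|+\|T_jT_k^*\|\le A\,2^{-|j-k|}$ for all $j,k$, then $\|\sum_kT_k\|\le C\sqrt A$, with $C$ an absolute constant.
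\item \emph{Mazur's lemma.} The weak limit of a sequence in a Hilbert space is a norm limit of finite convex combinations of its terms.
\end{itemize}

\subsection{Two lemmas on kernels}

\begin{lemma}\label{l:div}
There are $\phi\in C_c^\infty(B(0,1))$ and $\psi\in C_c^\infty(B(0,1);\R^m)$ such that $\int\phi=1$ and $\dv\psi=\phi_1-\phi$.
\end{lemma}

\begin{proof}
Consider the vector space $W:=\{\dv\psi:\psi\in C_c^\infty(\GG;\R^m)\}$, and let $Y_1,\dots,Y_n$ be a basis of the left-invariant vector fields. Since the $X_i$ generate the Lie algebra, each $Y_q$ is a linear combination of products $X_{i_1}\cdots X_{i_l}$ with $l\ge1$. So $Y_qu\in W$ for every test function $u$. Write the coordinate derivatives as $\partial_p=\sum_qa_{pq}Y_q$ with smooth $a_{pq}$. Taking formal adjoints, we get $\partial_pu=\sum_qY_q(a_{pq}u)\in W$.

A test function on $\R^n$ with zero integral is a sum of coordinate derivatives of test functions, so it belongs to $W$. Hence, for any test function $\phi$ with integral $1$, there is $\psi\in C_c^\infty(\GG;\R^m)$ with $\dv\psi=\phi_1-\phi$. To arrange the supports, replace $(\phi,\psi)$ by $(\phi_j,2^{-j}\psi_j)$ with $j$ large.
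\end{proof}

\begin{lemma}\label{l:L2}
Let $\eta\in C_c^\infty(B(0,1))$ have zero integral. There is a constant $C_\eta$ such that
\[
\Big\|\sum_{k=0}^{N-1}h*\eta_k\Big\|_2\le C_\eta\|h\|_2\qquad\text{for all }N\ge1\text{ and }h\in L^2(\GG).
\]
\end{lemma}

\begin{proof}
Write $\check\eta(x):=\eta(x^{-1})$ and let $\alpha,\beta\in\{\eta,\check\eta\}$. Suppose $j\le k$. Since $\int\beta=0$,
\[
\alpha_j*\beta_k(x)=\int\big(\alpha_j(xy^{-1})-\alpha_j(x)\big)\beta_k(y)\,dy .
\]
By \eqref{e:mvt} this function is bounded by $C_\eta2^{jQ+j-k}$, and it vanishes outside $B(0,2^{1-j})$. Therefore
\[
\|\alpha_j*\beta_k\|_1\le C_\eta2^{-|j-k|}.
\]
The same bound holds for $j>k$, because $(\alpha_j*\beta_k)(x^{-1})=(\check\beta_k*\check\alpha_j)(x)$. The adjoint of $T_kh:=h*\eta_k$ is $T_k^*h=h*\check\eta_k$. Thus $T_j^*T_k$ and $T_jT_k^*$ are convolutions with kernels of the form just estimated, and the Cotlar--Stein lemma applies.
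\end{proof}

We fix $\phi$ and $\psi$ as in Lemma \ref{l:div}. From now on, $C$ denotes a constant depending only on $\GG$, $\phi$ and $\psi$.

\section{Small vector fields with divergence one on a null set}

In this section we prove the following proposition, which involves no differentiability assumption.

\begin{proposition}\label{p:fields}
Let $\mu$ be a probability measure concentrated on a compact set $K\subset\GG$ with $|K|=0$. For every $\eps>0$ there is $F\in C_c^\infty(\GG;\R^m)$ such that
\begin{itemize}
\item[(i)] $\|F\|_\infty\le C\eps^{1/(2Q)}$;
\item[(ii)] $|\dv F-1|\le C\eps$ on $K$;
\item[(iii)] $\int(LF)^2\,d\mu\le C$.
\end{itemize}
\end{proposition}

We begin with the covering.

\begin{lemma}\label{l:cover}
For $\mu$, $K$ and $\eps$ as above, there are finitely many disjoint balls $B_j$ such that
\[
K\subset\bigcup_j3B_j,\qquad \sum_j|B_j|\le2\eps,\qquad \mu(3B_j)\le\frac{3^Q}{\eps}|B_j| .
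\]
\end{lemma}

\begin{proof}
Choose $s>0$ so that the $s$-neighbourhood of $K$ has Haar measure at most $\eps$. Call a ball $B$ \emph{heavy} if $|B|<\eps\mu(B)$. Heavy balls have radius less than $\eps^{1/Q}$. For $x\in K$, let $B_x$ be the largest heavy ball among $B(x,s),B(x,3s),B(x,9s),\dots$, and let $B_x:=B(x,s)$ if none of them is heavy. In both cases $3B_x$ is not heavy, which is the third inequality.

By compactness and Vitali's lemma, there are finitely many disjoint balls $B_j$ among the $B_x$ whose triples cover $K$. The heavy ones have total volume at most $\eps\mu(\GG)=\eps$. The others lie in the $s$-neighbourhood of $K$, so they also have total volume at most $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fields}]
Take the balls $B_j$ of Lemma \ref{l:cover} and let $h$ be the indicator function of $\bigcup_j4B_j$. Then $\|h\|_1=\|h\|_2^2\le C\eps$. Choose $N\ge1$ with $2^{-N}$ smaller than all the radii, and define
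\[
F:=\sum_{k=0}^{N-1}U_k,\qquad U_k:=2^{-k}\,h*\psi_k .
\]
This field is smooth and compactly supported, and $X_iU_k=h*(X_i\psi)_k$. Since $0\le h\le1$, we have
\begin{equation}\label{e:Uk}
|U_k|\le C2^{-k},\qquad|\nabla\nabla U_k|\le C2^k .
\end{equation}
The components of $X_i\psi$ have zero integral, so Lemma \ref{l:L2} gives
\begin{equation}\label{e:energy}
\|\nabla F\|_2^2\le C\eps .
\end{equation}

\smallskip
\textbf{Step 1.} We prove (i) and (ii). Using both $\|h\|_\infty\le1$ and $\|h\|_1\le C\eps$, we find
\[
|U_k|\le C2^{-k}\min\{1,2^{kQ}\eps\}\le C2^{-k/2}\eps^{1/(2Q)},
\]
and (i) follows by summation. By Lemma \ref{l:div} we have $\dv U_k=h*\phi_{k+1}-h*\phi_k$, and hence
\[
\dv F=h*\phi_N-h*\phi .
\]
Each $x\in K$ lies in some $3B_j$, so $h=1$ on $B(x,2^{-N})$ and $h*\phi_N(x)=1$ by \eqref{e:local}. Since $|h*\phi|\le C\eps$, this proves (ii).

\smallskip
\textbf{Step 2.} Let $B$ be one of the balls $B_j$, and let $r$ be its radius. We claim that
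\begin{equation}\label{e:pointwise}
LF(x)\le C+C\,M(\nabla F)(z)\qquad\text{for all }x\in3B\text{ and }z\in B .
\end{equation}
For $t>0$, let $F_t$ be the sum of those $U_k$, $0\le k<N$, for which $2^{-k}\ge t$. An empty sum is zero. By \eqref{e:Uk},
\begin{equation}\label{e:Ft}
|F-F_t|\le Ct,\qquad|\nabla\nabla F_t|\le C/t .
\end{equation}
If $d(x,y)=t$, then \eqref{e:Ft} and \eqref{e:mvt} give
\[
|F(y)-F(x)|\le Ct+t\sup_{B(x,t)}|\nabla F_t|\le t\big(C+|\nabla F_t(x)|\big).
\]
So it suffices to bound $|\nabla F_t(x)|$, for every $t>0$, by the right-hand side of \eqref{e:pointwise}.

Since $h=1$ on $B(x,r)\subset4B$, formula \eqref{e:local} gives $X_iU_k(x)=\int X_i\psi=0$ whenever $2^{-k}<r$. Hence $\nabla F_t(x)=\nabla F_r(x)$ for $t<r$, and we may assume $t\ge r$. The function $\chi(y):=t^{-Q}\phi(\delta_{1/t}(z^{-1}y))$ is supported in $B(z,t)\subset B(x,5t)$, and it satisfies
\[
\int\chi=1,\qquad|\chi|\le Ct^{-Q},\qquad\|\nabla\chi\|_1\le C/t .
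\]
Integrating by parts, we obtain
\[
X_iF_t(x)=\int\chi(y)\big(X_iF_t(x)-X_iF_t(y)\big)\,dy+\int(F-F_t)\,X_i\chi+\int\chi\,X_iF .
\]
The first two terms are bounded by $C$, by \eqref{e:Ft} and \eqref{e:mvt}. The third is bounded by $C\,M(\nabla F)(z)$. This proves \eqref{e:pointwise}.

\smallskip
\textbf{Step 3.} We prove (iii). Square \eqref{e:pointwise}, average it over $z\in B_j$ with respect to Haar measure, and integrate it over $x\in3B_j$ with respect to $\mu$. By Lemma \ref{l:cover},
\[
\int_{3B_j}(LF)^2\,d\mu\le C\,\frac{\mu(3B_j)}{|B_j|}\int_{B_j}\big(1+M(\nabla F)^2\big)\le\frac C\eps\int_{B_j}\big(1+M(\nabla F)^2\big).
\]
The balls $3B_j$ cover $K$ and the balls $B_j$ are disjoint. Summing over $j$, and using the maximal theorem and \eqref{e:energy}, we conclude that
\[
\int(LF)^2\,d\mu\le\frac C\eps\big(2\eps+\|\nabla F\|_2^2\big)\le C .\qedhere
\]
\end{proof}

\section{Differentiability implies weak continuity of the gradient}

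The differentiability assumption enters only through the next proposition.

\begin{proposition}\label{p:weak}
Let $\mu$ be a probability measure satisfying the hypothesis of Theorem \ref{t:partial}. Let $f_j\in C_c^\infty(\GG)$ satisfy
\[
\|f_j\|_\infty\to0,\qquad\sup_j\int(Lf_j)^2\,d\mu<\infty .
\]
Then $\nabla f_j\to0$ weakly in $L^2(\mu;\R^m)$.
\end{proposition}

\begin{proof}
Suppose not. Since $|\nabla f_j|\le Lf_j$, a subsequence of the pairs $(\nabla f_j,Lf_j)$ converges weakly in $L^2(\mu;\R^{m+1})$ to a pair $(w,\ell)$ with $w\ne0$. After multiplying all the $f_j$ by one non-zero constant, we may assume that some component $w^i$ is at least $1$ on a set of positive $\mu$-measure.

\smallskip
\textbf{Step 1.} We pass to uniform bounds on a set of positive measure. By Mazur's lemma, for each $k$ there is a finite convex combination of the pairs with $j\ge k$ which lies within $2^{-k}$ of $(w,\ell)$ in $L^2(\mu)$. These combinations converge $\mu$-almost everywhere. Let $g_k\in C_c^\infty(\GG)$ be the corresponding combination of the $f_j$. Then $\|g_k\|_\infty\to0$, and $\nabla g_k\to w$ $\mu$-almost everywhere. Since $f\mapsto Lf(x)$ is convex, we also have $\sup_kLg_k<\infty$ $\mu$-almost everywhere.

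By Egorov's theorem, there are a Borel set $E$ with $\mu(E)>0$ and a number $\Lambda$ such that, on $E$,
\[
w^i\ge1,\qquad\sup_kLg_k\le\Lambda,\qquad\nabla g_k\to w\ \text{ uniformly}.
\]
In particular $|w|\le\Lambda$ on $E$.

Passing to a subsequence, we can find radii $1=r_1>r_2>\cdots$ tending to zero such that
\begin{equation}\label{e:scales}
\|g_k\|_\infty\le10^{-k}r_k,\qquad|\nabla g_k-w(x)|\le10^{-k}\ \text{ on }B(x,r_{k+1})\text{ for all }x\in E .
\end{equation}
Indeed, given $r_k$, choose $g_k$ so far along the sequence that the first inequality holds and $|\nabla g_k-w|\le10^{-k}/2$ on $E$. Then choose $r_{k+1}\le r_k/2$ using the uniform continuity of $\nabla g_k$.

\smallskip
\textbf{Step 2.} Define
\[
f:=g_1-g_2+g_3-g_4+\cdots .
\]
We show that, at every $x\in E$, we have $Lf(x)\le\Lambda':=2\Lambda+1$ and the derivative $X_if(x)$ does not exist.

Let $S_k$ be the sum of the first $k-1$ terms of the series, so that $S_1=0$. Put $\sigma_k:=0$ for odd $k$ and $\sigma_k:=1$ for even $k$. Summing the inequalities \eqref{e:scales}, we get
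\begin{equation}\label{e:Sk}
\|f-S_k\|_\infty\le\frac{r_k}9,\qquad|\nabla S_k-\sigma_kw(x)|\le\frac19\ \text{ on }B(x,r_k).
\end{equation}
Let $y\ne x$ and $t:=d(x,y)$. If $t\ge1$, then $|f(y)-f(x)|\le2/9\le\Lambda't$. Otherwise $r_{k+1}\le t<r_k$ for some $k$. Writing $f=S_k\pm g_k+(f-S_{k+1})$ and using \eqref{e:Sk} and \eqref{e:mvt}, we obtain
\[
|f(y)-f(x)|\le\Big(\Lambda+\frac19\Big)t+\Lambda t+\frac29\,r_{k+1}\le\Lambda't .
\]
Hence $Lf(x)\le\Lambda'$.

Next, integrate $X_iS_k$ along the segment $t\mapsto x\cdot te_i$, $0\le t\le r_k$. By \eqref{e:Sk},
\[
\Big|\frac{f(x\cdot r_ke_i)-f(x)}{r_k}-\sigma_kw^i(x)\Big|\le\frac19+\frac29=\frac13 .
\]
The difference quotient is therefore at most $1/3$ for odd $k$ and at least $2/3$ for even $k$. So $X_if(x)$ does not exist.

\smallskip
\textbf{Step 3.} We replace $f$ by Lipschitz functions. Set
\[
f^+(y):=\inf_{x\in E}\big(f(x)+\Lambda'd(x,y)\big),\qquad f^-(y):=\sup_{x\in E}\big(f(x)-\Lambda'd(x,y)\big).
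\]
Since $Lf\le\Lambda'$ on $E$, we have $f^-\le f\le f^+$ on $\GG$, with equality on $E$. Both $f^+$ and $f^-$ are $\Lambda'$-Lipschitz. As $\mu(E)>0$, the hypothesis provides a point $x\in E$ at which both $X_if^+$ and $X_if^-$ exist. These derivatives agree, because $f^+-f^-$ has a minimum at $x$. The difference quotients of $f$ at $x$ lie between those of $f^-$ and $f^+$, so $X_if(x)$ exists. This contradicts Step 2.
\end{proof}

\section{The converse of Pansu's theorem}

\begin{proof}[Proof of Theorem \ref{t:partial}]
Suppose that $\mu$ is not absolutely continuous. By inner regularity there is a compact set $K$ with $|K|=0$ and $\mu(K)>0$. The normalised restriction $\nu$ of $\mu$ to $K$ is a probability measure, and it still satisfies the hypothesis of the theorem.

Let $F_j$ be the field given by Proposition \ref{p:fields} for $\nu$ and $\eps=1/j$. By (i) and (iii), Proposition \ref{p:weak} applies to each of the $m$ sequences of components $(F_j^i)_j$. Therefore
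\[
\int\dv F_j\,d\nu=\sum_{i=1}^m\int X_iF_j^i\,d\nu\longrightarrow0 .
\]
By (ii), the same integrals tend to $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We reduce to real-valued functions as in \cite[Section 7]{DMMPR}. Let $e\neq0$ be a vector of weight $1$ in the Lie algebra of $\HH$, and set $\iota(s):=\exp(se)$. Then $\iota:\R\to\HH$ is a homomorphism with $\delta_\lambda\iota(s)=\iota(\lambda s)$. Hence $d_\HH(\iota(s),\iota(s'))=c|s-s'|$ for some $c>0$.

Let $f:\GG\to\R$ be Lipschitz. Then $\iota\circ f$ is Lipschitz, so it has a Pansu differential $P$ at $\mu$-almost every $x$. Fix such a point and an index $i$, and put $q(t):=(f(x\cdot te_i)-f(x))/t$. Taking $y=te_i$ in the definition of $P$ and applying $\delta_{1/|t|}$, we find
\[
\iota(q(t))\to P(e_i)\ \text{ as }t\to0^+,\qquad\iota(q(t))^{-1}\to P(e_i)^{-1}\ \text{ as }t\to0^- .
\]
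Thus $\iota(q(t))\to P(e_i)$ as $t\to0$. Since $\iota$ multiplies distances by $c$, the quotient $q(t)$ converges as well, that is, $X_if(x)$ exists. So $\mu$ satisfies the hypothesis of Theorem \ref{t:partial}, and it is absolutely continuous.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABM} G. Alberti, D. Bate, A. Marchese, \emph{On the closability of differential operators}, J. Funct. Anal. (2025).

\bibitem{ACP} G. Alberti, M. Cs\"ornyei, D. Preiss, \emph{Structure of null sets in the plane and applications}, European Congress of Mathematics, Eur. Math. Soc., 2005, 3--22.

\bibitem{AM} G. Alberti, A. Marchese, \emph{On the differentiability of Lipschitz functions with respect to measures in the Euclidean space}, Geom. Funct. Anal. 26 (2016), 1--66.

\bibitem{AA} A. Arroyo-Rabasa, A. Aussedat, \emph{Quantified rigidity of $\mathcal A$-free Young measure concentrations}, arXiv:2606.16762.

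\bibitem{Bate} D. Bate, \emph{Structure of measures in Lipschitz differentiability spaces}, J. Amer. Math. Soc. 28 (2015), 421--482.

\bibitem{BLU} A. Bonfiglioli, E. Lanconelli, F. Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.

\bibitem{Cheeger} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{DM} L. De Masi, A. Marchese, \emph{Lipschitz solvability of prescribed Jacobian and divergence for singular measures}, arXiv:2603.28912.

\bibitem{DGMV} G. De Philippis, A. Gervani, A. Massaccesi, D. Vittone, \emph{$\mathcal A$-free measures and the Rank-one Theorem in Carnot groups}, arXiv:2609.25895.

\bibitem{DMMPR} G. De Philippis, A. Marchese, A. Merlo, A. Pinamonti, F. Rindler, \emph{On the converse of Pansu's Theorem}, arXiv:2211.06081.

\bibitem{DPR} G. De Philippis, F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.

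\bibitem{FS} G. B. Folland, E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

\bibitem{Gaspar} A. G\'asp\'ar, \emph{Solution of Laczkovich's Lipschitz mapping problem}, arXiv:2610.38834.

\bibitem{GR} L. Gennaioli, F. Rindler, \emph{Concentration phenomena and the Vanishing Mass Conjecture}, arXiv:2608.20899.

\bibitem{KS} A. W. Knapp, E. M. Stein, \emph{Intertwining operators for semisimple groups}, Ann. of Math. 93 (1971), 489--578.

\bibitem{Maly} J. Mal\'y, \emph{A simple proof of the Stepanov theorem on differentiability almost everywhere}, Exposition. Math. 17 (1999), 59--61.

\bibitem{Nuclear} \emph{Nuclear currents: a characterization of flat chains among metric currents via projective tensor products of Lipschitz-free spaces}, preprint, arXiv:2612.17258.

\bibitem{Pansu} P. Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989), 1--60.

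\bibitem{Schioppa} A. Schioppa, \emph{Derivations and Alberti representations}, Adv. Math. 293 (2016), 436--528.

\bibitem{Stein} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Zah} Z. Zahorski, \emph{Sur l'ensemble des points de non-d\'erivabilit\'e d'une fonction continue}, Bull. Soc. Math. France 74 (1946), 147--178.

\end{thebibliography}

\end{document}
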